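\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^1}
\newcommand{\ob}{{\bar 1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Huber's theorem for the $Q'$-curvature]{Huber's theorem and the isoperimetric inequality on CR three-manifolds with finite total $Q'$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete pseudo-Einstein contact forms on an arbitrary domain in a closed pseudo-Einstein CR three-manifold. We assume that the negative part of the $Q'$-curvature is integrable and that the negative part of the Webster curvature is square integrable. We prove that the complement of the domain is a finite set, and that each of its points lowers the total $Q'$-curvature by exactly $16\pi^2$. Thus the Gauss--Bonnet defect is quantized, unlike that of a surface or of a conformal four-manifold. It follows that the isoperimetric inequality holds with no sign or smallness condition on $Q'$. We also obtain a sharp Cohn-Vossen inequality and rigidity theorems for the Heisenberg group. The finiteness theorem fails in dimension five.
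\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In four-dimensional conformal geometry, Branson's $Q$-curvature takes over much of the role of the Gaussian curvature. Its counterpart in CR geometry is the $Q'$-curvature. The associated operator $P'$ was found on the CR sphere by Branson, Fontana and Morpurgo \cite{BFM}. The pair $(P',Q')$ was then defined for pseudo-Einstein contact forms by Case and Yang \cite{CY} in dimension three, and by Hirachi \cite{Hir} in general.

Let $\theta$ be a contact form on a strictly pseudoconvex CR three-manifold, with Webster curvature $R$, torsion $A_{11}$ and volume form $dv=\theta\wedge d\theta$. It is \emph{pseudo-Einstein} if $R_{,1}=iA_{11,\ob}$. Every strictly pseudoconvex hypersurface in $\mathbb{C}^2$ carries such a form. The $Q'$-curvature of a pseudo-Einstein form is
\begin{equation}\label{defQ}
Q'=-2\Delta_bR+R^2-4|A_{11}|^2 .
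\end{equation}
A second form $\hat\theta=e^u\theta$ is pseudo-Einstein exactly when $u$ is CR pluriharmonic, and then
\begin{equation}\label{law}
e^{2u}\hat Q'=Q'+P'u+\tfrac12P(u^2),
\end{equation}
where $P$ is the CR Paneitz operator \cite{CY}. On a closed manifold $\int Q'dv$ is a CR invariant. It equals $16\pi^2$ on the sphere.

We are interested in what $\int Q'dv$ measures on a complete noncompact manifold. For surfaces the answer is classical. If the negative part of the Gaussian curvature $K$ is integrable, then a complete surface is conformally a closed surface with finitely many punctures (Huber \cite{Hub}). The defect $2\pi\chi-\int K$ is nonnegative (Cohn-Vossen \cite{CV}), and it is given by the isoperimetric ratios of the ends (Finn \cite{Fin}). On the plane the isoperimetric inequality holds when $\int K^+<2\pi$ \cite{Fia,Hub}.

Chang, Qing and Yang proved the analogue of Finn's formula for the $Q$-curvature on $\mathbb{R}^4$ \cite{CQY1}, and a finiteness theorem for domains in $\mathbb{S}^4$ under additional curvature bounds \cite{CQY2}. See Ma and Qing \cite{MQ} for other background manifolds. Wang \cite{W1,W2} proved the corresponding isoperimetric inequalities. In both dimensions the defect varies continuously with the cone angle of an end, and the cylinder is the borderline for the isoperimetric inequality.

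The CR theory was begun by Wang and Yang \cite{WY1,WY2}; see also \cite{Aus,Maa}. They work on the Heisenberg group $\HH$, with nonnegative Webster curvature at infinity. Their conformal factor is the logarithmic potential of the curvature, and they obtain the isoperimetric inequality below the mass of a cylindrical end, which is $8\pi^2$ in our normalization. In those papers the curvature enters through the linear part of \eqref{law}, that is, modulo the range of $P$.

Our main result is a theorem of Huber type, with an exact Gauss--Bonnet formula, for the local invariant \eqref{defQ}. To our knowledge it is the first for the $Q'$-curvature. The manifold need not be spherical or embeddable, and nothing is assumed about the boundary of the domain.

\begin{thm}\label{main1}
Let $(M,\theta)$ be a closed connected pseudo-Einstein CR three-manifold, and let $\Omega\subset M$ be a domain. Let $\hat\theta$ be a complete pseudo-Einstein contact form on $\Omega$ such that
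\begin{equation}\label{hyp}
\int_\Omega(\hat Q')^-\,d\hat v<\infty,\qquad \int_\Omega(\hat R^-)^2\,d\hat v<\infty .
\end{equation}
Then $M\setminus\Omega$ consists of a finite number $k$ of points, $\hat Q'$ is integrable, and
\begin{equation}\label{GB}
\int_\Omega\hat Q'\,d\hat v=\int_MQ'\,dv-16\pi^2k .
\end{equation}
\end{thm}

Completeness refers to the Carnot--Carath\'eodory distance. The second condition in \eqref{hyp} holds, in particular, if $\hat R\ge0$ outside a compact set.

There is no isoperimetric term in \eqref{GB}. The reason is that conical and cylindrical ends do not occur. For an open set $E\subset\Omega$ put
\[
I(E)=\inf\frac{\Area(\partial D)^{4/3}}{\Vol(D)},
\]
where $D\Subset E$ runs over nonempty open sets with smooth boundary. The volume and the horizontal perimeter are those of $\hat\theta$. Let $I(\HH)$ be the same quantity for the flat Heisenberg group. It is positive by a theorem of Pansu \cite{Pan}; for its value, which we do not need, see the recent preprint \cite{CKL}.

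\begin{thm}\label{main2}
Under the hypotheses of Theorem \ref{main1}, suppose that $\Omega\ne M$. Then there is a constant $C=C(\Omega,\hat\theta)$ such that
\[
\Vol(D)\le C\Area(\partial D)^{4/3}
\]
for every $D\Subset\Omega$ with smooth boundary. Moreover, for each $x\in M\setminus\Omega$, we have $I(E\setminus\{x\})\to I(\HH)$ as the neighborhood $E$ shrinks to $x$.
\end{thm}

Sign conditions lead to rigidity.

\begin{thm}\label{main3}
Under the hypotheses of Theorem \ref{main1}, suppose that $\Omega\ne M$.
\begin{enumerate}
\item[(i)] Let $M$ be the standard CR sphere. If $\hat Q'\ge0$, or if $\hat R\ge0$ near one point of $M\setminus\Omega$, then $(\Omega,\hat\theta)$ is the flat Heisenberg group.
\item[(ii)] Let $M$ be embeddable and let $\hat R\ge0$. Then $\int_\Omega\hat Q'd\hat v\le0$, with equality only if $(\Omega,\hat\theta)$ is the flat Heisenberg group.
\end{enumerate}
\end{thm}

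\begin{rem}
By (i), if the hypotheses of \cite[Theorem 1.1]{WY1} are imposed on the local invariant \eqref{defQ}, rather than on the density of a logarithmic potential, then only the flat form satisfies them. The weaker condition $\hat R^-\in L^2$ admits any number of ends (Example \ref{exam:ends}).
\end{rem}

\begin{rem}
Let $M$ bound a strictly pseudoconvex domain $X\Subset\mathbb{C}^2$. Then $\int_MQ'dv=16\pi^2\big(\chi(X)-\int_X(c_2-\frac13c_1^2)\big)$, where the Chern forms are those of the complete K\"ahler--Einstein metric \cite{BE,CY}. The last integrand is nonnegative. So \eqref{GB} gives the Cohn-Vossen inequality
\[
\int_\Omega\hat Q'\,d\hat v\le16\pi^2\big(\chi(X)-k\big).
\]
\end{rem}

\begin{rem}
Neither condition in \eqref{hyp} can be dropped. Finiteness fails in dimension five even when $\hat R\equiv\hat Q'\equiv0$. See Examples \ref{exam:cone}--\ref{exam:five}.
\end{rem}

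The difficulty lies in the term $P(u^2)$ of \eqref{law}, which has no Riemannian counterpart. It has the same order as $P'u$ and has no sign. It is usually removed by testing against pluriharmonic functions, but these cannot serve as cutoffs. We keep this term and use it twice. In Section \ref{sect:liouville} we show that it rules out all cones except the flat ones. In Section \ref{sect:measure} we test \eqref{law} against a convex function of a suitable exhaustion. The cubic terms then cancel, and the quartic term combines with $P'u$ to produce the Webster curvature. The exhaustion is built in Section \ref{sect:webster}, and the theorems are proved in Section \ref{sect:main}.

The use of level sets of the conformal factor goes back to \cite{CQY2}. The idea that completeness and a lower bound on the scalar curvature force the complement to be small is due to Schoen and Yau \cite{SY}.

\section{Fundamental solution of $P'$ and a Liouville theorem}\label{sect:liouville}

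We first fix notation. Subscripts denote Tanaka--Webster derivatives in a frame $Z_1$ with $d\theta=i\theta^1\wedge\theta^{\ob}$. For real $f$ and $g$,
\[
\Delta_bf=f_{1\ob}+f_{\ob1},\qquad \nabla_bf\cdot\nabla_bg=f_1g_\ob+f_\ob g_1 .
\]
A real function $f$ is CR pluriharmonic if and only if $P_1f:=f_{\ob11}+iA_{11}f_\ob$ vanishes \cite{Lee}. The operators in \eqref{law} are
\[
Pf=4(P_1f)_\ob,\qquad P'f=4\Delta_b^2f-8\Im(A_{11}f_\ob)_\ob-4\Re(Rf_1)_\ob .
\]
Both are real, are formally self-adjoint, and annihilate constants. Under $\hat\theta=e^u\theta$, length, area and volume are multiplied by $e^{u/2}$, $e^{3u/2}$ and $e^{2u}$, and
\begin{equation}\label{Rlaw}
e^u\hat R=R-2\big(\Delta_bu+|u_1|^2\big).
\end{equation}
We write $S^{k,q}$ for the space of functions with $k$ horizontal derivatives in $L^q$, and $f_B$ for the mean of $f$ over $B$.

On $\HH=\mathbb{C}\times\mathbb{R}$ we use
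\[
\Theta=dt+i(z\,d\bar z-\bar z\,dz),\qquad Z_1=\tfrac1{\sqrt2}(\partial_z+i\bar z\partial_t),\qquad w=|z|^2-it .
\]
Then $dv$ is four times Lebesgue measure and $P'=4\Delta_b^2$. The CR functions $z,w$ identify $\HH$ with the boundary of $\mathcal{D}=\{\Re w>|z|^2\}$. If $F(z,w)$ is holomorphic, then $\Delta_bF=F_{1\ob}=\partial_wF$.

Let $\rho=|w|^{1/2}$, $B(y,r)=\{x:\rho(y^{-1}x)<r\}$ and $\delta_r(z,t)=(rz,r^2t)$. For a ball $B$ of radius $r$ and $q=1,2$, we have the Poincar\'e inequality \cite{Jer,HK}
\begin{equation}\label{poincare}
\int_B|f-f_B|^q\,dv\le Cr^q\int_{2B}|\nabla_bf|^q\,dv .
\end{equation}
We also use the associated Sobolev and Rellich theorems \cite{HK}. The homogeneous dimension is $4$.

For $\xi=(z',w')\in\overline{\mathcal{D}}$ and $y=(z,t)\in\HH$, put
\[
W(\xi,y)=w'+\bar w-2z'\bar z .
\]
If $\xi\in\HH$, then $W(\xi,y)=w(y^{-1}\xi)$. If $\xi\in\mathcal{D}$, then $\varphi_\xi=W(\xi,\cdot)^{-2}$ is the conjugate of a smooth CR function, so $P\varphi_\xi=0$. Its horizontal derivatives of order $j$ are $O((1+\rho)^{-4-j})$.

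The fundamental solution of $P'$ on pluriharmonic functions is logarithmic \cite{BFM,WY1}. We need its constant, and also the effect of the quadratic term on it.

\begin{lemma}\label{lemma:cone}
For $\xi\in\mathcal{D}$,
\begin{equation}\label{fund}
-\int_{\HH}\log|w|\;P'\varphi_\xi\,dv=8\pi^2\varphi_\xi(0).
\end{equation}
If $\sigma=-a\log|w|$ with $a\in\mathbb{R}$, then on $\HH\setminus\{0\}$
\begin{equation}\label{cone}
\begin{split}
\Delta_b\sigma+|\sigma_1|^2&=-\tfrac12a(2-a)|z|^2|w|^{-2},\\
P'\sigma+\tfrac12P(\sigma^2)&=2a(2-a)\Re w^{-2}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We prove \eqref{fund} for the holomorphic function $F=\bar\varphi_\xi$. We have $\Delta_b\log|w|=\Re w^{-1}=|z|^2/(|z|^4+t^2)$. As a function of $t$, this is $\pi$ times the Poisson kernel of a half-plane at height $|z|^2$. Integrate by parts, integrate in $t$, and use the mean value property on the circles $|z|^2=s$. The left side of \eqref{fund} becomes
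\[
-16\pi\int_{\mathbb{C}}\partial_wF(z,2|z|^2)\,dx\,dy=-16\pi^2\int_0^\infty\partial_wF(0,2s)\,ds=8\pi^2F(0).
\]

Next, $\sigma_1=-a\bar z/(\sqrt2\,w)$ and $\sigma_{1\ob}=-a/(2w)$. This gives the first line of \eqref{cone}, and $P'\sigma=4a\Re w^{-2}$. Finally,
\[
\tfrac12P_1(\sigma^2)=(|\sigma_1|^2)_1+\sigma_1\sigma_{\ob1}=\frac{a^2}{\sqrt2}\,\frac{\bar z\,(w-|z|^2)}{w^2\bar w}.
\]
Applying $4Z_\ob$ gives $\frac12P(\sigma^2)=-2a^2\Re w^{-2}$.
\end{proof}

The cases $a=0$ and $a=2$ are the flat form and its inversion. For all other $a$, the curvature density of the cone is homogeneous of degree $-4$ and is not zero. This is the source of the quantization.

\begin{prop}\label{prop:liouville}
Let $\sigma\in S^{1,2}_{\rm loc}(\HH)$ be real, and suppose that
\begin{equation}\label{morreyH}
\int_{B(y,r)}|\nabla_b\sigma|^2\,dv\le Cr^2\qquad\text{for all $y$ and $r$.}
\end{equation}
Suppose that, in the sense of distributions, $P_1\sigma=0$ and $P'\sigma+\frac12P(\sigma^2)$ is $m$ times the Dirac mass at the origin. Then either $m=0$ and $\sigma$ is constant, or $m=16\pi^2$ and $\sigma+2\log|w|$ is constant.
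\end{prop}

\begin{proof}
By \eqref{poincare} and \eqref{morreyH}, the mean of $\sigma^2$ over $B(0,r)$ is $O(\log^2r)$ as $r\to\infty$. So we may test the equation with $\varphi_\xi$ cut off at scale $r$, and let $r\to\infty$. This gives $\int\sigma P'\varphi_\xi\,dv=m\varphi_\xi(0)$.

Put $a=m/(8\pi^2)$. Let $\tilde\sigma$ be the convolution, in the variable $t$ only, of $\sigma+a\log|w|$ with a real function in $C_c^\infty(\mathbb{R})$. Then $\tilde\sigma$ satisfies \eqref{morreyH} and $P_1\tilde\sigma=0$. The family $\{\varphi_\xi\}$ is invariant under translations in $t$, so \eqref{fund} yields
\begin{equation}\label{orth}
\int\tilde\sigma\,\Delta_b^2\varphi_\xi\,dv=0\qquad(\xi\in\mathcal{D}).
\end{equation}

Let $p=\tilde\sigma_{1\ob}$. The equation $P_1\tilde\sigma=0$ says that $p_\ob=0$. We claim that $p$ is smooth and bounded. For each $j$, the function $\partial_t^j\tilde\sigma_1$ is bounded in $L^2(B)$, uniformly over all unit balls $B$. After a left translation we may assume that $B$ is centered at the origin. Then $\partial_t^jp$ and $\partial_{\bar z}^jp=(iz)^j\partial_t^jp$ are bounded in the Euclidean space $H^{-1}(B)$. The system $(\partial_{\bar z}^j,\partial_t^j)$ is elliptic and $j$ is arbitrary, so the claim follows.

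The function $\Delta_b\varphi_\xi=-2W(\xi,\cdot)^{-3}$ is annihilated by $Z_1$. Integrating by parts in \eqref{orth}, we therefore find
\begin{equation}\label{orth2}
\int p(y)\,W(\xi,y)^{-3}\,dv(y)=0\qquad(\xi\in\mathcal{D}).
\end{equation}
Every CR function in $L^2(\HH)$ is the boundary value of a function in the Hardy space of $\mathcal{D}$, and the Szeg\H{o} kernel is $cW^{-2}$ \cite[Chapters XII and XIII]{St}. Apply this to $(1+\epsilon w)^{-2}p$. We see that $p$ extends holomorphically to $\mathcal{D}$, and that
\[
\partial_w\big((1+\epsilon w)^{-2}p\big)(\xi)=-2c\int(1+\epsilon w)^{-2}\,p\,W(\xi,\cdot)^{-3}\,dv .
\]
Let $\epsilon\to0$. By \eqref{orth2}, $\partial_wp=0$ in $\mathcal{D}$. Hence $p$ is a bounded entire function of $z$, and so it is constant. The integral of $p$ against a cutoff at scale $r$ is $O(r^2)$ by \eqref{morreyH}, so $p=0$.

Since $2p=\Delta_b\tilde\sigma+i\partial_t\tilde\sigma$, the function $\tilde\sigma$ is a harmonic function of $z$ alone. By \eqref{morreyH} its Dirichlet integral over $\mathbb{C}$ is finite, so it is constant. The mollifier was arbitrary, and thus $\sigma+a\log|w|$ is constant. The equation away from the origin and \eqref{cone} now give $a(2-a)=0$.
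\end{proof}

\section{Webster scalar curvature at $\infty$}\label{sect:webster}

From now on we assume the hypotheses of Theorem \ref{main1}. We write $\hat\theta=e^u\theta$ and $\Lambda=M\setminus\Omega$. Derivatives and integrals refer to $\theta$ unless we say otherwise. This section uses only completeness and the condition $\hat R^-\in L^2$.

By Darboux's theorem and a linear symplectic change of variables, each $x\in M$ is the origin of a chart in which $\theta=\Theta$ and the CR structure is the standard one at the origin. We call this a \emph{Darboux chart}. Balls near $x$ are the Heisenberg balls of such a chart. The ratio of the horizontal norm of $M$ to that of $\HH$ tends to $1$ at the origin.

We have $\int(e^u\hat R^-)^2dv=\int(\hat R^-)^2d\hat v<\infty$. So by \eqref{Rlaw} there is a smooth function $V\ge0$ on $\Omega$ such that
\begin{equation}\label{super}
\Delta_bu+|u_1|^2\le V\quad\text{on }\Omega,\qquad V\in L^2(\Omega).
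\end{equation}
We extend $V$ by zero to $M$. Let $\hat d$ be the $\hat\theta$-distance from a fixed point of $\Omega$. Then $|\nabla_b\hat d|\le e^{u/2}$ almost everywhere. By completeness, the sublevel sets of $\hat d$ are compact in $\Omega$.

\begin{lemma}\label{lemma:morrey}
The set $\Lambda$ has measure zero, $u\in S^{1,2}(M)$, and the inequality \eqref{super} holds weakly on $M$. For all small balls,
\begin{equation}\label{morrey}
\int_{B(y,r)}|\nabla_bu|^2\,dv\le Cr^2 .
\end{equation}
Moreover, $u\in L^q(M)$ for every $q<\infty$.
\end{lemma}

\begin{proof}
Let $\eta_j=\min\{1,(j+1-\hat d)_+\}$ and $F_L=\min\{1,(L-u)_+\}$. For fixed $L$,
\begin{equation}\label{etaj}
\int_{\{u<L\}}|\nabla_b\eta_j|^2\le e^L\,\big|\{j<\hat d<j+1\}\big|\longrightarrow0\qquad(j\to\infty).
\end{equation}
Let $\chi$ be Lipschitz on $M$. Multiply \eqref{super} by $\chi^2\eta_j^2F_L$ and integrate by parts. Since $\nabla_bF_L\cdot\nabla_bu\le0$, we get
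\[
\frac12\int\chi^2\eta_j^2F_L|\nabla_bu|^2\le\int\chi^2V+2\int F_L\,|\chi\eta_j|\,|\nabla_b(\chi\eta_j)|\,|\nabla_bu| .
\]
Apply Young's inequality, let $j\to\infty$, and then let $L\to\infty$. This gives
\begin{equation}\label{cacc}
\int_\Omega\chi^2|\nabla_bu|^2\le4\int\chi^2V+16\int|\nabla_b\chi|^2 .
\end{equation}
In particular $\nabla_bu\in L^2(\Omega)$.

Let $u^L=\max\{-L,\min\{u,L\}\}$ on $\Omega$, and $u^L=L$ on $\Lambda$. By \eqref{etaj}, the functions $\eta_j(u^L-L)$ converge in $S^{1,2}(M)$ to $u^L-L$. Thus $u^L\in S^{1,2}(M)$, with gradient bounded in $L^2$ independently of $L$. The functions $u^L$ are uniformly bounded on a fixed ball in $\Omega$, so by the Poincar\'e inequality they are bounded in $L^2(M)$. Hence $|\Lambda|=0$ and $u\in S^{1,2}(M)$.

The weak form of \eqref{super} on $M$ follows by testing with $\chi\eta_jF_L$, where $\chi\ge0$, and taking the same limits. Estimate \eqref{morrey} follows from \eqref{cacc}, because $\int_{B(y,2r)}V\le Cr^2\|V\|_{L^2}$. By \eqref{poincare}, $u$ has bounded mean oscillation, and the John--Nirenberg inequality gives the last assertion.
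\end{proof}

\begin{lemma}\label{lemma:complete}
Let $x\in\Lambda$, and let $B_j=B(x,2^{-j})$ for large $j$. Then
\[
\sum_j2^{-j}\exp(u_{B_j}/2)=\infty .
\]
In particular, $\limsup_{j\to\infty}u_{B_j}/j>0$.
\end{lemma}

\begin{proof}
Let $m_j$ be a median of $\hat d$ on $B_j$. Then $m_j\to\infty$. It suffices to show that $m_{j+1}-m_j\le Cr\exp(u_{B_j}/2)$, where $r=2^{-j}$. We may assume that $m_{j+1}>m_j$.

Let $g$ and $\psi$ be the truncations to $[0,1]$ of
\[
\frac{\hat d-m_j}{m_{j+1}-m_j}\qquad\text{and}\qquad 2-\frac{u-u_{B_j}}K ,
\]
where $K$ is a large constant. The function $g$ equals $1$ near $\Lambda$, so $g\psi\in S^{1,2}(M)$. It vanishes on at least half of $B_j$. Also $g=1$ on at least half of $B_{j+1}$. By \eqref{poincare} and \eqref{morrey}, $\psi=1$ on $B_j$ outside a set of measure $C|B_j|/K$. So for large $K$ we have $g\psi=1$ on a subset of $B_j$ of measure at least $|B_j|/64$. Now \eqref{poincare} and \eqref{morrey} give
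\[
cr^3\le\int_{2B_j}|\nabla_b(g\psi)|\le\frac{Cr^3}K+\frac{Cr^4\exp(K+u_{B_j}/2)}{m_{j+1}-m_j}.
\]
Fix $K$, independently of $j$, so that the first term on the right can be absorbed.
\end{proof}

We do not know that $u$ tends to $+\infty$ at $\Lambda$. This can be arranged by a correction of finite energy.

\begin{lemma}\label{lemma:exhaust}
There is $h\in S^{2,2}(M)$, smooth on $\Omega$, such that $U=u+h$ is nonnegative and tends to $+\infty$ at $\Lambda$. Moreover $\nabla_bh\in L^4$, and $U\in L^q$ for every $q<\infty$.
\end{lemma}

\begin{proof}
Solve $\Delta_bh=V_M-V$, where $V_M$ is the mean of $V$. By the estimates of Folland and Stein \cite{FS}, $h\in S^{2,2}\subset S^{1,4}$, and $h$ is smooth on $\Omega$. The integrability statements follow.

Both $h$ and $U$ are weak solutions of $\Delta_bf\le V_M$ on $M$. By Moser iteration (see \cite{CDG}), such a function $f$ is bounded below. If $f\ge0$, it satisfies the weak Harnack inequality $f_B\le C(1+\inf_Bf)$ on small balls. Add a constant to $h$ so that $h\ge0$ and $U\ge0$. For $x\in\Lambda$ we obtain $u_{B_j}\le C(1+\inf_{B_j}U)$. By Lemma \ref{lemma:complete}, the increasing sequence $\inf_{B_j}U$ tends to $\infty$.
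\end{proof}

\section{The $Q'$-curvature as a measure on $M$}\label{sect:measure}

By Lemma \ref{lemma:morrey}, the right side of \eqref{law} is a distribution on all of $M$. In this section we show that its part on $\Lambda$ has a sign.

\begin{prop}\label{prop:measure}
The measure $\nu=\hat Q'd\hat v$ on $\Omega$ is finite. There is a finite measure $\mu\ge0$, supported on $\Lambda$, such that
\begin{equation}\label{global}
P_1u=0,\qquad Q'+P'u+\tfrac12P(u^2)=\nu+\mu
\end{equation}
in the sense of distributions on $M$. In particular,
\begin{equation}\label{total}
\nu(\Omega)+\mu(\Lambda)=\int_MQ'\,dv .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a weak form of \eqref{law}.}
Put $p=u_{1\ob}$, so that $\bar p=u_{\ob1}$ and $\Delta_bu=2\Re p$. Since $P_1u=0$ on $\Omega$, we have there
\begin{equation}\label{ident}
(\bar p)_1=-iA_{11}u_\ob,\qquad P_1(u^2)=2(|u_1|^2)_1+2u_1\bar p .
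\end{equation}
Let $\psi\in C_c^2(\Omega)$ be real. We have
\[
\Delta_b\psi\,\Delta_bu=2\Re(\psi_{1\ob}\bar p)+2\Re(\psi_{\ob1}\bar p),
\]
and the first identity in \eqref{ident} gives $\int\psi_{\ob1}\bar p=\int iA_{11}\psi_\ob u_\ob$. Using the second identity for the term $P(u^2)$, we deduce from \eqref{law} that
\begin{equation}\label{weak}
\int\psi\,d\nu=\int\mathcal{E}(\psi)\,dv,
\end{equation}
where
\[
\mathcal{E}(\psi)=\psi Q'+b(\nabla_b\psi,\nabla_bu)+\Re\big[\,8\psi_{1\ob}\bar p+4\psi_{\ob1}|u_1|^2-4\psi_\ob u_1\bar p\,\big].
\]
Here $b$ is a smooth real bilinear form on $M$, built from $R$ and $A_{11}$.

\emph{Step 2: the main inequality.}
For $L\ge1$ let $f(s)=(1-s/L)_+^3$ and $\psi_L=f(U)$. By Lemma \ref{lemma:exhaust}, $\psi_L\in C_c^2(\Omega)$, and $\psi_L$ increases to $1$ on $\Omega$ as $L\to\infty$. On $[0,\infty)$ we have
\begin{equation}\label{fbounds}
-3/L\le f'\le0,\qquad 0\le f''\le6/L^2,\qquad (f'')^2=12|f'|/L^3 .
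\end{equation}
Substitute $(\psi_L)_\ob=f'(u_\ob+h_\ob)$ and $(\psi_L)_{1\ob}=f'(p+h_{1\ob})+f''|U_1|^2$ into $\mathcal{E}$. Here and below $f'$ and $f''$ are evaluated at $U$. The two terms $\pm4f'|u_1|^2\bar p$ cancel, and we are left with
\begin{equation}\label{key}
\mathcal{E}(\psi_L)=\psi_LQ'+f'\cdot\big(8|p|^2+e\big)+4f''\,|U_1|^2\big(\Delta_bu+|u_1|^2\big),
\end{equation}
where
\[
e=b(\nabla_bU,\nabla_bu)+\Re\big[\,8h_{1\ob}\bar p+4h_{\ob1}|u_1|^2-4h_\ob u_1\bar p\,\big].
\]

Let $g=1+V+|h_{1\ob}|+|h_1|^2$, which belongs to $L^2$. By \eqref{super},
\begin{equation}\label{gradp}
|u_1|^2+|U_1|^2\le C(g+|p|).
\end{equation}
Young's inequality then gives $|e|\le|p|^2+Cg^2$. Since $f''\ge0$, we can apply \eqref{super} to the last term of \eqref{key}. By \eqref{fbounds} and \eqref{gradp}, that term is at most
\[
Cf''\,(g+|p|)\,g\le|f'|\,|p|^2+Cg^2/L .
\]
We have proved the pointwise inequality
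\begin{equation}\label{pointwise}
\mathcal{E}(\psi_L)\le\psi_LQ'-6|f'|\,|p|^2+Cg^2/L .
\end{equation}

By \eqref{weak} and the first condition in \eqref{hyp},
\[
\int\psi_L\,d\nu^++6\int|f'|\,|p|^2\,dv\le C
\]
with $C$ independent of $L$. Monotone convergence shows that $\nu^+$ is finite. Also $|f'|\ge3/(4L)$ where $U\le L/2$, so $\int_{\{U\le L\}}|p|^2\le CL$. Summing over dyadic $L$ gives $p/(1+U)\in L^2$. Since $U$ lies in every $L^q$, H\"older's inequality and \eqref{gradp} yield
\begin{equation}\label{integr}
p,\ |\nabla_bu|^2,\ |\nabla_bU|^2\in L^q\qquad\text{for all }q<2 .
\end{equation}

\emph{Step 3: integration by parts across $\Lambda$.}
By \eqref{integr}, $\|\nabla_b\psi_L\|_{L^3}=O(1/L)$. Let $X$ be a smooth tensor on $\Omega$ which lies in $L^{3/2}$, and suppose that $X_1$ or $X_\ob$ lies in $L^1$. Inserting the factor $\psi_L$ into a test function and letting $L\to\infty$, we see that this derivative is also the distributional derivative of $X$ on $M$.

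By \eqref{integr}, this applies to
\[
(u_\ob)_1,\qquad(\bar p)_1,\qquad(u^2)_\ob,\qquad(uu_\ob)_1,\qquad(u\bar p)_1 .
\]
Hence $P_1u=0$ and \eqref{ident} hold in the sense of distributions on $M$. Let $\mathcal{T}=Q'+P'u+\frac12P(u^2)$. The computation of Step 1 now shows that
\[
\langle\mathcal{T},\chi\rangle=\int\mathcal{E}(\chi)\,dv\qquad\text{for all real }\chi\in C^\infty(M).
\]
The integrand is in $L^1$ by \eqref{integr}.

\emph{Step 4: the sign.}
Let $\chi\in C^\infty(M)$ be nonnegative. By the product rule,
\begin{align*}
\mathcal{E}(\chi\psi_L)={}&\psi_L\,\mathcal{E}(\chi)+\chi\big(\mathcal{E}(\psi_L)-\psi_LQ'\big)\\
&+4\,(\nabla_b\chi\cdot\nabla_b\psi_L)\big(\Delta_bu+|u_1|^2\big).
\end{align*}
The second term is at most $Cg^2/L$ by \eqref{pointwise}. The third is $O(1/L)$ in $L^1$ by \eqref{integr}. Apply \eqref{weak} to $\chi\psi_L$ and let $L\to\infty$. We get $\int\chi\,d\nu\le\langle\mathcal{T},\chi\rangle$.

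So $\mu=\mathcal{T}-\nu$ is a nonnegative distribution, and hence a finite measure. It vanishes on $\Omega$ by \eqref{law}. Taking $\chi=1$ gives \eqref{total}.
\end{proof}

\section{Proofs of the main results}\label{sect:main}

We first identify all blow-up limits of $u$. Fix $x\in\Lambda$ and a Darboux chart at $x$. For $y_j\to0$ and $r_j\to0$, set
\[
\tau_j(y)=y_j\cdot\delta_{r_j}y,\qquad u_j=u\circ\tau_j-u_{B(y_j,r_j)} .
\]
(In $u_j$ and $\ell_j$ below, the subscript is only the index of a sequence.)

\begin{lemma}\label{lemma:blowup}
We have $\mu(\{x\})\in\{0,16\pi^2\}$. Along a subsequence, $u_j$ converges to a function $\sigma$, strongly in $L^2_{\rm loc}(\HH)$ and weakly in $S^{1,2}_{\rm loc}(\HH)$. If $\tau_j^{-1}(0)\to\infty$, then $\sigma=0$. If $\tau_j^{-1}(0)\to y_*$, then
\[
\sigma(y)=-\frac{\mu(\{x\})}{8\pi^2}\log|w(y_*^{-1}y)|+\mathrm{const}.
\]
\end{lemma}

\begin{proof}
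The convergence follows from \eqref{morrey}, \eqref{poincare} and Rellich's theorem. The limit satisfies \eqref{morreyH} and has mean zero on $B(0,1)$.

We have $r_j^{-2}\tau_j^*\theta=\Theta$, and the pulled back CR structures converge in $C^\infty_{\rm loc}$ to the standard one. So their operators $P_1$, $P$, $P'$ converge smoothly to those of $\HH$, and their $Q'$-curvatures tend to zero. Equation \eqref{global}, as an identity between densities, is invariant under a constant rescaling of $\theta$. It is also unchanged when a constant is subtracted from $u$, because $Pu=0$. Since $u_j^2\to\sigma^2$ in $L^1_{\rm loc}$, we conclude that
\[
P_1\sigma=0,\qquad P'\sigma+\tfrac12P(\sigma^2)=\lim_{j\to\infty}\tau_j^*(\nu+\mu).
\]

The total variation of $\nu+\mu$ on $B(x,r)\setminus\{x\}$ tends to zero with $r$. So the limit on the right is zero if $\tau_j^{-1}(0)\to\infty$, and it is a point mass of size $\mu(\{x\})$ at $y_*$ if $\tau_j^{-1}(0)\to y_*$. Now apply Proposition \ref{prop:liouville}. The choice $y_j=0$ gives the first assertion.
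\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $x\in\Lambda$, and take $y_j=0$ and $r_j=2^{-j}$ in Lemma \ref{lemma:blowup}. The limit does not depend on the subsequence. Therefore $u_{B_{j+1}}-u_{B_j}$ tends to $\mu(\{x\})\log2/(4\pi^2)$, and so
\begin{equation}\label{slope}
\lim_{j\to\infty}\frac{u_{B_j}}j=\frac{\mu(\{x\})}{4\pi^2}\log2 .
\end{equation}
By Lemma \ref{lemma:complete} this limit is positive. Hence $\mu(\{x\})=16\pi^2$ for \emph{every} $x\in\Lambda$. As $\mu$ is finite, $\Lambda$ is a finite set, and \eqref{total} is the formula \eqref{GB}.
\end{proof}

For the isoperimetric inequality we use the Heisenberg version of an inequality of Meyers and Ziemer \cite{MZ}. The covering argument is the one used in \cite[Section 4]{WY1}.

\begin{lemma}\label{lemma:trace}
Let $\omega\ge0$ satisfy $\int_{B(y,r)}\omega\,dv\le\epsilon r^3$ for all balls in $\HH$. Then
\[
\int|F|\,\omega\,dv\le C\epsilon\int|\nabla_bF|\,dv\qquad\text{for all }F\in C_c^\infty(\HH).
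\]
\end{lemma}

\begin{proof}
For almost every $s>0$, the set $D=\{|F|>s\}$ is bounded and has smooth boundary. Each point of $D$ is the center of a ball $B$ with $|D\cap B|=|B|/2$. By \eqref{poincare}, its radius satisfies $r^3\le C\Area(\partial D\cap2B)$. Choose such balls $B_i$ so that the $2B_i$ are disjoint and the $10B_i$ cover $D$. Then $\int_D\omega\le C\epsilon\sum r_i^3\le C\epsilon\Area(\partial D)$. Integrate in $s$ and use the coarea formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By the coarea formula, $I(E)^{3/4}$ is the infimum of $\|\nabla_bf\|_{L^1}/\|f\|_{L^{4/3}}$ over nonzero $f\in C_c^\infty(E)$, with all quantities taken with respect to $\hat\theta$.

\emph{Step 1: the conformal factor of an end.}
In a Darboux chart at $x\in\Lambda$, let $\ell=-2\log|w|$. We claim that
\begin{equation}\label{small}
\sup_{r\le\rho(y)/4}\ r^{-2}\int_{B(y,r)}|\nabla_b(u-\ell)|^2\,dv\longrightarrow0\qquad\text{as }y\to0 .
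\end{equation}

Take $y_j\to0$ and $r_j\le\rho(y_j)/4$, and define $\ell_j$ from $\ell$ in the same way as $u_j$ from $u$. The point $\tau_j^{-1}(0)$ lies outside $B(0,4)$, and $\mu(\{x\})=16\pi^2$. So along a subsequence $\ell_j$ converges smoothly on $B(0,2)$ to the limit $\sigma$ of Lemma \ref{lemma:blowup}. By \eqref{cone}, $\Delta_b\sigma+|\sigma_1|^2=0$ on $B(0,2)$.

Test the rescaled inequality \eqref{super} with a nonnegative $\chi\in C_c^\infty(B(0,2))$ that equals $1$ on $B(0,1)$. The functions $r_j^2V\circ\tau_j$ tend to zero in $L^2(B(0,2))$. Therefore
\[
\limsup_{j\to\infty}\int\chi|\nabla_bu_j|^2\le-2\int\sigma\,\Delta_b\chi=\int\chi|\nabla_b\sigma|^2 .
\]
Together with weak convergence, this shows that $\nabla_b(u_j-\ell_j)\to0$ in $L^2(B(0,1))$. This proves \eqref{small}.

\emph{Step 2: the isoperimetric constant of an end.}
The inversion $\iota(z,w)=(z/w,1/w)$ is a CR involution of $\HH\setminus\{0\}$. It satisfies $\iota^*\Theta=e^\ell\Theta$, and it divides the distance $\rho(y^{-1}y')$ by $\rho(y)\rho(y')$. Use $\iota$ to identify a punctured neighborhood of $x$ with $E_T=\{\rho>T\}$. There
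\[
\hat\theta=e^\phi\,\Theta,\qquad\phi=(u-\ell)\circ\iota .
\]
The horizontal norm defined by $\Theta$ and the CR structure of $M$ is $1+o(1)$ times the standard one on $E_T$, as $T\to\infty$.

By \eqref{small} and the Cauchy--Schwarz inequality, $r^{-3}\int_{B(y,r)}|\nabla_b\phi|$ tends to zero as $y\to\infty$, uniformly for $r\le\rho(y)/10$. Any other ball $B(y,r)$ lies in $B(0,11r)$, and we can sum over dyadic annuli. It follows that
\[
\int_{B(y,r)\cap E_T}|\nabla_b\phi|\,dv\le\epsilon(T)\,r^3\quad\text{for all balls,}\qquad\epsilon(T)\to0 .
\]

The map $f\mapsto F=e^{3\phi/2}f$ is a bijection of $C_c^\infty(E_T)$, and $\int|f|^{4/3}d\hat v=\int|F|^{4/3}dv$. By Lemma \ref{lemma:trace},
\begin{align*}
\int|\nabla_bf|_{\hat\theta}\,d\hat v&=(1+o(1))\int\big|\nabla_bF-\tfrac32F\,\nabla_b\phi\big|\,dv\\
&=(1+o(1))\int|\nabla_bF|\,dv ,
\end{align*}
uniformly in $f$ as $T\to\infty$. Every compact subset of $\HH$ has a translate in $E_T$. Hence $I(E_T)\to I(\HH)$.

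\emph{Step 3: the global inequality.}
All norms now refer to $\hat\theta$. By Step 2, the local Sobolev inequality and a partition of unity, there is a compact set $K\subset\Omega$ such that
\begin{equation}\label{almost}
\|f\|_{L^{4/3}}\le C\big(\|\nabla_bf\|_{L^1}+\|f\|_{L^1(K)}\big)\qquad(f\in C_c^\infty(\Omega)).
\end{equation}
It remains to show that $\|f\|_{L^1(K)}\le C\|\nabla_bf\|_{L^1}$. If this fails, there is a sequence with $\|f\|_{L^1(K)}=1$ and $\|\nabla_bf\|_{L^1}\to0$. A subsequence converges in $L^1_{\rm loc}(\Omega)$ to a nonzero constant. By \eqref{almost} and Fatou's lemma, $\Omega$ then has finite volume. But \eqref{slope} and Jensen's inequality give $\int_{B_j}e^{2u}dv\ge2^{(4+o(1))j}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
(i) We may take for $\theta$ the standard form on $\mathbb{S}^3\subset\mathbb{C}^2$ with $R=2$. It has $Q'=4$ and volume $4\pi^2$. Since $u\in L^2$ and $Pu=0$, the function $u$ is the real part of a function in the Hardy space $H^2$ of the ball. On homogeneous holomorphic polynomials of degree $j$, the operator $P'$ acts by $4j(j+1)$, and the reproducing kernel is $(j+1)(\zeta\cdot\bar\eta)^j/(4\pi^2)$. Testing \eqref{global} with these polynomials gives
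\begin{equation}\label{normal}
u(\zeta)=-\frac1{8\pi^2}\int_{\mathbb{S}^3}\log|1-\zeta\cdot\bar\eta|\,d(\nu+\mu)(\eta)+\mathrm{const}.
\end{equation}

Rotate a chosen point of $\Lambda$ to $(0,-1)$, and use the Cayley transform $\zeta=(2z,1-w)/(1+w)$. Then $\theta$ is a constant multiple of $|1+w|^{-2}\Theta$, and
\[
|1-\zeta(y)\cdot\overline{\zeta(y')}|=\frac{2|W(y,y')|}{|1+w(y)|\,|1+w(y')|},\qquad|1+\zeta_2|=\frac2{|1+w|}.
\]
Let $\lambda$ be the restriction of $\nu+\mu$ to $\HH$. The total mass of $\nu+\mu$ and its atom at infinity both equal $16\pi^2$, so $\lambda(\HH)=0$. By \eqref{normal}, $\hat\theta=e^\sigma\Theta$ with
\begin{equation}\label{normalH}
\sigma(y)=-\frac1{8\pi^2}\int_{\HH}\log\frac{|W(y,y')|}{|1+w(y')|}\,d\lambda(y')+\mathrm{const}.
\end{equation}

If $\hat Q'\ge0$, then $\lambda\ge0$. Hence $\lambda=0$, $k=1$ and $\sigma$ is constant.

Suppose instead that $\hat R\ge0$ near the chosen point. By \eqref{Rlaw}, $\Delta_b\sigma\le-|\sigma_1|^2$ on $\{|z|>T\}$ for some $T$. On the other hand, \eqref{normalH} gives
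\[
\Delta_b\sigma(y)=-\frac1{8\pi^2}\int\Re\frac1{W(y,y')}\,d\lambda(y').
\]
The kernel is nonnegative. For $y=(z,t)$ and $y'=(z',t')$ with $z\ne z'$, its integral in $t$ equals $\pi$. By Fubini's theorem and $\lambda(\HH)=0$, we have $\int\Delta_b\sigma\,dt=0$ for almost every $z$. Therefore $\sigma_1=0$ on $\{|z|>T\}$.

As a function on the sphere, $\sigma=u+2\log|1+\zeta_2|+\mathrm{const}$ is the real part of some $F\in H^2$. On a nonempty open subset of the sphere we have $F_\ob=0$ and $F_1=2\sigma_1=0$, so $F$ is locally constant there. A function in $H^2$ is determined by its boundary values on a set of positive measure. Thus $\sigma$ is constant on $\HH$. By completeness, $\Omega=\HH$.

(ii) We first show that the CR Yamabe constant of $M$ is positive. Otherwise $M$ has a contact form with nonpositive Webster curvature. Relative to that form, \eqref{super} holds with $V=0$. The estimate \eqref{cacc} did not use the pseudo-Einstein condition, and with $\chi=1$ it shows that the conformal factor of $\hat\theta$ is constant. This contradicts completeness, since $\Omega\ne M$.

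On an embeddable $M$ the operator $P$ is nonnegative, by Takeuchi \cite{Tak}. If $P\ge0$ and the CR Yamabe constant is positive, then $\int_MQ'dv\le16\pi^2$, with equality only for the standard sphere. This is a theorem of Case and Yang \cite{CY}, based on the positive mass theorem of \cite{CMY}; see also \cite{CCY}. By \eqref{GB},
\[
\int_\Omega\hat Q'\,d\hat v\le16\pi^2(1-k)\le0 .
\]
If the left side is zero, then $M$ is the standard sphere and (i) applies.
\end{proof}

We end with examples that show the scope of the hypotheses.

\begin{exa}\label{exam:ends}
Every finite subset $\{\eta_1,\dots,\eta_k\}$ of $\mathbb{S}^3$ occurs in Theorem \ref{main1}. Take
\[
\hat\theta=\prod_{i=1}^k|1-\zeta\cdot\bar\eta_i|^{-2}\,\theta .
\]
In Cayley coordinates with $\eta_i$ at infinity, $\hat\theta=e^\sigma\Theta$, where $\sigma$ is the real part of a function of $(z/w,1/w)$ that is holomorphic near $(0,0)$. So the end is complete, $\hat R=O(\rho^{-3})$ and $\hat Q'=O(\rho^{-5})$.
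\end{exa}

\begin{exa}\label{exam:cone}
For $0<a\le1$, the form $|1+w|^{-a}\Theta$ on $\HH$ is complete and pseudo-Einstein, and $\hat R>0$ by \eqref{Rlaw}. By \eqref{cone},
\[
\hat Q'\,d\hat v=\big(2a(2-a)\Re w^{-2}+O(\rho^{-6})\big)\,dv .
\]
Thus the first integral in \eqref{hyp} diverges, though only logarithmically. For $a=1$ the end is cylindrical, and the isoperimetric inequality fails as in \cite{WY1}.
\end{exa}

\begin{exa}\label{exam:hopf}
The form $|\zeta_1|^{-2}\theta$ is complete and pseudo-Einstein on the complement of the circle $\{\zeta_1=0\}$ in $\mathbb{S}^3$. It is torsion free, with $\hat R=-2$ and $\hat Q'=4$. So the second condition in \eqref{hyp} cannot be dropped, or replaced by a pointwise lower bound on $\hat R$ with a negative constant.
\end{exa}

\begin{exa}\label{exam:five}
On $\mathbb{S}^{2n+1}$, the function $1-\sum\zeta_j^2$ vanishes exactly on the real sphere $\mathbb{S}^n$, and its horizontal gradient vanishes there too. Hence
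\[
\hat\theta=\Big|1-\sum\zeta_j^2\Big|^{-1}\theta
\]
is a complete pseudo-Einstein form on $\mathbb{S}^{2n+1}\setminus\mathbb{S}^n$. In the flat ambient space $\mathbb{C}^{n+2}$ put
\[
r=|\zeta_0|^2-\sum_{j\ge1}|\zeta_j|^2,\qquad q=\zeta_0^2-\sum_{j\ge1}\zeta_j^2,\qquad\tilde\Delta=\partial_0\bar\partial_0-\sum_{j\ge1}\partial_j\bar\partial_j .
\]
Up to nonvanishing factors, $\hat R$ and $\hat Q'$ are the restrictions to $\{r=0\}$ of $\tilde\Delta|q|^{-n/2}$ and $\tilde\Delta^{n+1}(\log|q|)^2$; see \cite{Hir}. We compute
\[
\tilde\Delta|q|^{2s}=4s^2\,r\,|q|^{2s-2},\qquad\tilde\Delta(\log|q|)^2=2r|q|^{-2}.
\]
So $\hat R\equiv0$. For $n=1$, this shows that finiteness fails without the first condition in \eqref{hyp}.

In general $\tilde\Delta(r^j|q|^{2s})$ is a linear combination of $r^{j+1}|q|^{2s-2}$ and $jr^{j-1}|q|^{2s}$. If $n$ is even, then $\tilde\Delta^{n+1}(\log|q|)^2$ contains only odd positive powers of $r$, and $\hat Q'\equiv0$. The finiteness statement of Theorem \ref{main1} therefore fails in dimensions $5,9,13,\dots$.
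\end{exa}

\begin{thebibliography}{CQY2}

\bibitem[Aus]{Aus} A. D. Austin, \emph{Logarithmic potentials and quasiconformal flows on the Heisenberg group}, arXiv:1701.04163.

\bibitem[BFM]{BFM} T. P. Branson, L. Fontana and C. Morpurgo, \emph{Moser--Trudinger and Beckner--Onofri's inequalities on the CR sphere}, Ann. of Math. \textbf{177} (2013), 1--52.

\bibitem[BE]{BE} D. Burns and C. L. Epstein, \emph{Characteristic numbers of bounded domains}, Acta Math. \textbf{164} (1990), 29--71.

\bibitem[CDG]{CDG} L. Capogna, D. Danielli and N. Garofalo, \emph{An embedding theorem and the Harnack inequality for nonlinear subelliptic equations}, Comm. Partial Differential Equations \textbf{18} (1993), 1765--1794.

\bibitem[CCY]{CCY} J. S. Case, J.-H. Cheng and P. Yang, \emph{An integral formula for the $Q$-prime curvature in 3-dimensional CR geometry}, arXiv:1709.05367.

\bibitem[CY]{CY} J. S. Case and P. Yang, \emph{A Paneitz-type operator for CR pluriharmonic functions}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{8} (2013), 285--322.

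\bibitem[CQY1]{CQY1} S.-Y. A. Chang, J. Qing and P. Yang, \emph{On the Chern--Gauss--Bonnet integral for conformal metrics on $\mathbb{R}^4$}, Duke Math. J. \textbf{103} (2000), 523--544.

\bibitem[CQY2]{CQY2} S.-Y. A. Chang, J. Qing and P. Yang, \emph{Compactification of a class of conformally flat 4-manifold}, Invent. Math. \textbf{142} (2000), 65--93.

\bibitem[CKL]{CKL} W.-C. Chen, W.-T. Kao and C.-K. Lien, \emph{The sharp isoperimetric inequality in the first Heisenberg group}, arXiv:2610.07632.

\bibitem[CMY]{CMY} J.-H. Cheng, A. Malchiodi and P. Yang, \emph{A positive mass theorem in three dimensional Cauchy--Riemann geometry}, Adv. Math. \textbf{308} (2017), 276--347.

\bibitem[CV]{CV} S. Cohn-Vossen, \emph{K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen}, Compositio Math. \textbf{2} (1935), 69--133.

\bibitem[Fia]{Fia} F. Fiala, \emph{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}, Comment. Math. Helv. \textbf{13} (1941), 293--346.

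\bibitem[Fin]{Fin} R. Finn, \emph{On a class of conformal metrics, with application to differential geometry in the large}, Comment. Math. Helv. \textbf{40} (1965), 1--30.

\bibitem[FS]{FS} G. B. Folland and E. M. Stein, \emph{Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. \textbf{27} (1974), 429--522.

\bibitem[HK]{HK} P. Haj\l asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem[Hir]{Hir} K. Hirachi, \emph{$Q$-prime curvature on CR manifolds}, Differential Geom. Appl. \textbf{33} (2014), suppl., 213--245.

\bibitem[Hub]{Hub} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. \textbf{32} (1957), 13--72.

\bibitem[Jer]{Jer} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

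\bibitem[Lee]{Lee} J. M. Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. \textbf{110} (1988), 157--178.

\bibitem[MQ]{MQ} S. Ma and J. Qing, \emph{Linear potentials and applications in conformal geometry}, preprint (2022).

\bibitem[Maa]{Maa} A. Maalaoui, \emph{Prescribing the $\overline{Q}'$-curvature on pseudo-Einstein CR 3-manifolds}, arXiv:1904.09971.

\bibitem[MZ]{MZ} N. G. Meyers and W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. \textbf{99} (1977), 1345--1360.

\bibitem[Pan]{Pan} P. Pansu, \emph{Une in\'egalit\'e isop\'erim\'etrique sur le groupe de Heisenberg}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 127--130.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. \textbf{92} (1988), 47--71.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

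\bibitem[Tak]{Tak} Y. Takeuchi, \emph{Nonnegativity of the CR Paneitz operator for embeddable CR manifolds}, Duke Math. J. \textbf{169} (2020), 3417--3438.

\bibitem[W1]{W1} Y. Wang, \emph{Isoperimetric inequality, finite total $Q$-curvature and quasiconformal map}, arXiv:1004.0271.

\bibitem[W2]{W2} Y. Wang, \emph{Isoperimetric inequality, $Q$-curvature and $A_p$ weights}, arXiv:1306.1841.

\bibitem[WY1]{WY1} Y. Wang and P. Yang, \emph{Isoperimetric inequality on CR-manifolds with nonnegative $Q'$-curvature}, arXiv:1611.03564.

\bibitem[WY2]{WY2} Y. Wang and P. Yang, \emph{On the Sobolev--Poincar\'e inequality of CR-manifolds}, arXiv:1801.09548.

\end{thebibliography}

\end{document}
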